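\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{Exact Recovery of Polynomial Systems from One Corrupted Signal and an Unknown Sensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Governing equations must often be learned from a sensor that records one quantity, depends on the state in an unknown way, and fails at unknown times. We consider systems $\dot x=f(x)$, with $f$ polynomial of degree $p\ge2$ in $d\ge2$ variables, and a scalar signal $h(x(t))$. The unknown sensor $h$ may be any nonconstant function of closed form, for example a polynomial or a tanh neural network of any size. Our main result is that, for almost every $f$, an arbitrarily short piece of the signal along \emph{any} nonconstant trajectory determines $f$, $h$ and the hidden trajectory \emph{up to an affine change of coordinates}, among all models of dimension at most $d$ and degree at most $p$. We prove a counterpart for the classical Lorenz equations. In a model class with $N$ effective parameters, $2s+N+1$ samples at generic times suffice when $s$ of them are arbitrarily corrupted, and this is optimal to within one sample. We use no ergodicity assumption, no derivative data and no measurement of the full state.
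\end{abstract}

\maketitle

\section{Introduction}

Recovering the equations of a dynamical system from measurements is a basic problem of system identification. A widely used approach expands the vector field in polynomials and fits the coefficients to data \cite{CM87,BPK16}. Tran and Ward \cite{TW17} showed that this can be done exactly despite outliers. For three-dimensional Lorenz-like flows with strong ergodic properties, $\ell_1$ minimization recovers the vector field from $m$ samples of the state and its derivative, of which order $m^{1/(1+\eta)}$ may be corrupted. Later work allows a small constant fraction of outliers under a concentration hypothesis \cite{HSTW20}, and shows that an attractor of large dimension determines the vector field among all analytic ones \cite{SZS25}. These guarantees require the full state. Tran and Ward asked for a theory in which only an observable of the state is recorded, still with outliers.

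This is the usual situation in experiments, and the observable is often unknown as well. Delay embedding \cite{Tak81,SYC91} reconstructs the state from a generic scalar signal, but only up to a diffeomorphism, which destroys the form of the equations. Practitioners therefore fit polynomial equations in hidden variables, either by global modeling \cite{AL09} or together with a neural network that maps the hidden variables to the measurements \cite{CLKB19,BCKB23}. It has not been clear when the equations found in this way are the true ones. Different polynomial systems can produce the same time series \cite{Lai12}. If arbitrary analytic sensors are allowed, then on a short window every system produces every analytic signal (Section \ref{sec:ex}).

Existing uniqueness theory does not settle the question. Structural identifiability methods \cite{HOPY20} treat one parametrized model at a time, recently also with an unknown observation map \cite{LBB26}. Realization theory gives uniqueness of minimal rational realizations up to birational maps \cite{NvS10}. Mukhina and Pogudin \cite{MP25} describe the equation satisfied by one coordinate of a generic polynomial system. We know of no earlier result that determines a general polynomial system from a scalar signal up to an affine map, even when the signal is a known coordinate.

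In this work, we use transcendence properties of trajectories in place of their statistical properties. \textbf{For almost every polynomial system of dimension $d\ge2$ and degree $p\ge2$, every nonconstant trajectory, and every nonconstant sensor of closed form, any polynomial model of dimension at most $d$ and degree at most $p$ that reproduces the signal is the true system in affinely changed coordinates. Finitely many samples suffice, and any fraction of them below one half may be corrupted by an adversary.} The precise statements are Theorems \ref{thm:main} and \ref{thm:samples}. The Lorenz equations are not generic, and we treat them in Theorem \ref{thm:lorenz}.

The proof starts from a theorem of Jaoui \cite{Jao23}, building on work of Coutinho and Pereira \cite{CP06}, which says that solutions of a generic system satisfy no equations of lower order. The main new step shows that no sensor of closed form can hide the state: the state is an algebraic function of the signal and its derivatives. This step adapts Singer's descent for Liouvillian first integrals \cite{Sin92} and the method of differentials of Ax and Rosenlicht \cite{Ax71,Ros76}. An analysis of singularities in complex time then reduces algebraic changes of coordinates to affine ones. The passage to finitely many samples follows the dimension count of Aeyels and Sontag \cite{Aey81,Son02}.

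Section 2 sets up the problem, and Section 3 proves the reconstruction guarantees. Section 4 treats corrupted samples. Section 5 gives examples, and Section 6 discusses what remains open.

\section{Problem Setting}

We consider a system
\[
\dot x=f(x),\qquad x(t)\in\R^d,\quad 0\le t\le T,
\]
whose components are polynomials of degree at most $p$, where $d,p\ge2$. We call $f$ \emph{generic} if its $d\binom{p+d}{d}$ coefficients are algebraically independent over $\Q$. Lebesgue almost every $f$ is generic. We also consider the Lorenz equations
\begin{equation}\label{eq:lorenz}
\dot x_1=\sigma(x_2-x_1),\qquad \dot x_2=\rho x_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-\beta x_3 .
\end{equation}
The \emph{classical} parameters are $(\sigma,\rho,\beta)=(10,28,8/3)$. These equations are preserved by the symmetry $S(x_1,x_2,x_3)=(-x_1,-x_2,x_3)$.

The state is seen only through a scalar signal $u(t)=h(x(t))$, where $h$ is an unknown member of the following class.

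\begin{definition}
A \emph{chain} at $a\in\R^n$ is a finite sequence $\theta_1,\dots,\theta_l$ of germs at $a$ of complex-valued analytic functions, with the following property. Put $A_0=\C[X_1,\dots,X_n]$ and $A_j=A_{j-1}[\theta_j]$. Then each $\theta_j$ equals $1/P$ or $e^P$ for some $P\in A_{j-1}$, or else has all its first partial derivatives in $A_{j-1}$. A function is of \emph{closed form} at $a$ if its germ lies in $A_l$ for some chain.
\end{definition}

Each $A_j$ is a domain stable under partial differentiation. The class is stable under arithmetic operations and affine substitutions. It is also stable under composition with exponentials, logarithms, powers, trigonometric and hyperbolic functions, their inverses, and the error function, wherever these are analytic. It therefore contains every feedforward network with tanh, sigmoid, softplus or GELU activations.

\begin{definition}
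A \emph{model} of dimension $n$ is a triple $(g,y,k)$. Here $g$ is a real polynomial vector field on $\R^n$, $y$ solves $\dot y=g(y)$ on $[0,T]$, and $k$ is real analytic near this trajectory and of closed form at $y(0)$. Its \emph{signal} is $k(y(t))$. It is \emph{affinely equivalent} to $(f,x,h)$ if there is an invertible affine map $\Phi$ with
\[
x=\Phi(y),\qquad D\Phi\, g=f\circ\Phi,\qquad k=h\circ\Phi\ \text{ near }y(0).
\]
\end{definition}

Affinely equivalent models have the same dimension, degree and signal, so no method can distinguish them. We assume throughout that $(f,x,h)$ is a model and that $h$ is nonconstant near $x(0)$.

The data are $U_j=u(t_j)+e_j$ for $j=1,\dots,m$, where at most $s$ of the errors $e_j$ are nonzero. Their positions and sizes are unknown. Given a family of models with signals $u_\xi$, $\xi\in\Xi$, we study the program
\begin{equation}\label{eq:decoder}
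\min_{\xi\in\Xi}\ \#\{j:\ u_\xi(t_j)\ne U_j\}.
\end{equation}
There are two questions: whether the signal determines the model, and whether the corrupted samples determine the signal. They are answered in Sections 3 and 4 respectively.

\section{Reconstruction Guarantee Analysis}

We first recall what we need from differential algebra. We then study algebraic solutions of generic and Lorenz systems, and finally prove the guarantees.

\subsection{Theory from Differential Algebra}

A \emph{differential field} is a field containing $\C$, with a $\C$-linear derivation $'$. The basic example is the field of meromorphic germs at $t=0$. A derivation extends uniquely to the algebraic closure. Hence, if a solution of $x'=f(x)$ is algebraic over a differential field, its conjugates are also solutions. A solution is \emph{dense} if its coordinates are algebraically independent over $\C$.

Write $L_f=\sum_i f_i\partial_i$, and use the same symbol for the Lie derivative on forms. An irreducible subvariety of $\C^d$ is \emph{invariant} if its ideal is stable under $L_f$. The polynomial relations satisfied by a solution define an invariant variety. An equilibrium is \emph{nonresonant} if the eigenvalues of $Df$ there are linearly independent over $\Q$.

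\begin{definition}
A polynomial vector field on $\C^d$, $d\ge2$, is \emph{admissible} if it has finitely many equilibria, no invariant hypersurface, and a nonresonant equilibrium that lies on no invariant variety of dimension strictly between $0$ and $d$.
\end{definition}

The following statements are special cases of Theorems C and A of \cite{Jao23}, respectively.

\begin{proposition}[Jaoui]\label{prop:jaoui}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f$ be admissible, let $x$ be a dense solution in a differential field, and let $K$ be a differential subfield. Then the transcendence degree of $K(x)$ over $K$ is $0$ or $d$.
\item[(b)] A generic $f$ has no invariant variety of dimension strictly between $0$ and $d$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:tower}
Let $f$ be admissible and let $x$ be a dense solution. Let $K_0\subset\dots\subset K_l$ be differential fields, each of transcendence degree at most one over the previous one. If $x$ is algebraic over $K_l$, then it is algebraic over $K_0$.
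\end{corollary}

\begin{proof}
If $x$ is algebraic over $K_j$, its transcendence degree over $K_{j-1}$ is at most $1<d$, and hence is zero.
\end{proof}

\subsection{Algebraic Behavior of Generic and Lorenz Systems}

A \emph{pole solution} is a solution in the field of formal Puiseux series in $t$ that has a coordinate of negative order. We write $f^{\rm top}$ for the homogeneous part of $f$ of degree $p$.

\begin{lemma}\label{lem:generic}
Let $f$ be generic. Then $f^{\rm top}$ has no zero in $\C^d\setminus\{0\}$. The field $f$ is admissible, and every nonconstant trajectory is dense. There are only finitely many pole solutions, and the identity is the only invertible affine map that preserves $f$.
\end{lemma}

\begin{proof}
We use the following count of transcendence degrees. If $c\in\C^j$, then $f$ cannot lie on a subvariety of coefficient space that is defined over $\Q(c)$ and has codimension greater than $j$.

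A nontrivial zero of $f^{\rm top}$ has $d-1$ coordinates after scaling, and imposes $d$ linear conditions. So there is none.

An equilibrium imposes $d$ conditions and leaves the Jacobian there arbitrary. A rational relation among the eigenvalues would be a further condition. All equilibria are therefore nonresonant, and in particular simple. By B\'ezout's theorem there are exactly $p^d$ of them. Proposition \ref{prop:jaoui}(b) now gives admissibility and density.

Two distinct equilibria impose $2d$ conditions. Equality of $\operatorname{div}f$ at the two points would be a further condition, as the field $X_1(X_1-1)e_1$ shows at the points $0$ and $e_1$. Thus an affine symmetry fixes every equilibrium. Its fixed points form an invariant affine subspace of positive dimension, which must be $\C^d$.

Finally, let $x=ct^{-a}+\cdots$ be a pole solution, with $c\ne0$ and $a>0$. Comparing leading terms gives $a=1/(p-1)$ and $f^{\rm top}(c)=-ac$. These $d$ conditions leave arbitrary the map induced by $Df^{\rm top}(c)$ on $\C^d/\C c$, so that map has no rational eigenvalue. By Euler's identity the remaining eigenvalue is $-pa=-a-1$. Hence $j-a$ is not an eigenvalue of $Df^{\rm top}(c)$ for any rational $j\ge0$.

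The case $j=0$ shows that the possible vectors $c$ are isolated, and so finite in number. If two pole solutions with the same $c$ first differed by a term $bt^{j-a}$ with $j>0$, then $Df^{\rm top}(c)b=(j-a)b$, which is impossible.
\end{proof}

Every solution of \eqref{eq:lorenz} satisfies
\begin{align}
x_1''+(\sigma+1)x_1'&=\sigma x_1(\rho-1-x_3),\label{eq:L1}\\
w'+\beta w&=(\beta-2\sigma)x_1^2,\qquad w:=x_1^2-2\sigma x_3.\label{eq:L2}
\end{align}
Dividing \eqref{eq:L1} by $x_1$ gives a fact that we use twice:
\begin{equation}\label{eq:nopole}
\text{if $x_1\ne0$ and the derivation does not lower orders, then $x_3$ has no pole.}
\end{equation}
We also use the classification of invariant algebraic surfaces in \cite{LZ02,SD02}. It shows that, for $\sigma\neq0$, such a surface can exist only if $\beta\in\{0,1,4,2\sigma,6\sigma-2\}$.

\begin{lemma}\label{lem:lorenz}
The classical Lorenz system is admissible and has no pole solution. Every nonconstant trajectory outside the $x_3$-axis is dense.
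\end{lemma}

\begin{proof}
The absence of pole solutions reflects the logarithmic terms studied in \cite{TW81}. We give a direct proof. If $x_1$ has no pole, then the linear equations for $w$ and $x_2$ show that $w$, $x_3$ and $x_2$ have none. So let $x_1=ct^{-a}+\cdots$ with $c\neq0$ and $a>0$. By \eqref{eq:L2}, the order of $w$ is at least $\min(0,1-2a)>-2a$. Equation \eqref{eq:L1} reads
\[
x_1''+\tfrac12x_1^3=-(\sigma+1)x_1'+\sigma(\rho-1)x_1+\tfrac12x_1w .
\]
The leading terms on the left must cancel, so $a=1$ and $c^2=-4$. Then \eqref{eq:L2} gives $w=4(\beta-2\sigma)t^{-1}+\cdots$, and the right side has order at least $-2$.

A first correction $cbt^{j-1}$ to $x_1$ contributes $(j+1)(j-4)cbt^{j-3}$ to the left side. So there is no correction with $0<j<1$, and the terms in $t^{-2}$ give
\[
x_1=ct^{-1}(1+bt+\cdots),\qquad 6b=3\sigma-2\beta-1 .
\]
Now $(e^{\beta t}w)'=(\beta-2\sigma)e^{\beta t}x_1^2$. A derivative has no term in $t^{-1}$. On the right, its coefficient is $-\frac43(\beta-2\sigma)(3\sigma+\beta-1)\ne0$, a contradiction.

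Next, let $\Gamma$ be an invariant curve other than the $x_3$-axis, so that $x_1\neq0$ in its function field. There are only three equilibria, so the induced derivation is nonzero. At a point of the smooth projective model of $\Gamma$, write it as $\phi(z)\,d/dz$ in a local coordinate. If $\phi(0)=0$, then \eqref{eq:nopole} applies. Otherwise $t=\int_0^z dz/\phi$ makes $x$ a Puiseux solution in $t$. In either case $x_3$ has no pole.

Hence $x_3$ is constant on $\Gamma$, and so is $x_1x_2=\beta x_3$. It follows that
\[
0=x_1^2(x_1x_2)'=(\rho-x_3)x_1^4-(\sigma+1)\beta x_3x_1^2+\sigma\beta^2x_3^2 .
\]
This is a nontrivial equation for $x_1$ with constant coefficients. Thus $x_1$ and $x_2$ are constant too, a contradiction. Since there are no invariant surfaces, the density statement follows.

It remains to check that the equilibrium $(\sqrt{72},\sqrt{72},27)$ is nonresonant. Its eigenvalues, multiplied by $3$, are the roots of
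\[
\mu^3+41\mu^2+912\mu+38880 .
\]
This cubic is increasing on $\R$ and changes sign between $-42$ and $-41$, so it is irreducible over $\Q$. Its Galois group contains a $3$-cycle. The rational relations among the roots therefore form a subspace of $\Q^3$ stable under cyclic shift. Any nonzero such subspace contains $(1,1,1)$ or $(1,-1,0)$. Neither is a relation, because the roots are distinct and have nonzero sum.
\end{proof}

\begin{lemma}\label{lem:family}
Let $x$ be a dense solution of the classical Lorenz system. Let $y$ be a dense solution of \eqref{eq:lorenz} with real parameters $(\tilde\sigma,\tilde\rho,\tilde\beta)$, where $\tilde\sigma\ne0$. Suppose that either $x\in\C[y]^3$, or $x_1^2,x_1x_2,x_2^2,x_3\in\R[y]$. Then the parameters agree, and $x\in\{y,Sy\}$.
\end{lemma}

\begin{proof}
Give $y_1,y_2,y_3$ the degrees $1,2,2$, so that differentiation raises degrees by at most one. We have
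\[
x_1x_2=x_3'+\beta x_3,\qquad x_1x_2(\rho-x_3)=\tfrac12(x_2^2)'+x_2^2 .
\]
Since $x_3$ is nonconstant, these identities give $\deg x_1x_2\le\deg x_3+1$ and $\deg x_1x_2+\deg x_3\le\deg x_2^2+1$. Adding them shows that $W=x_1^2$ has degree at most $2$. Write
\[
W=c_1y_1^2+c_2y_2+c_3y_3+c_4y_1+c_5 .
\]

Suppose that $W$ is not a square in $\C[y]$, so that we are in the real case. Then $W$ is squarefree. It divides $(x_1x_2)^2$, and hence divides $x_1x_2$. Therefore $W'=\kappa W$, where $\kappa=2\sigma(x_2/x_1-1)$ is a real nonconstant polynomial of degree at most one. Say $\kappa=\kappa_1y_1+\kappa_0$, with $\kappa_1\neq0$. The terms of degree three give
\[
c_1=0,\qquad c_3=\kappa_1c_2,\qquad c_2=-\kappa_1c_3 .
\]
Thus $c_2=c_3=0$, and the coefficient of $y_2$ gives $c_4=0$. So $W$ is constant, a contradiction.

Hence $x_1=cy_1+c_0$ with $c\ne0$. By \eqref{eq:L1} for both systems, $x_1$ divides
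\[
x_1''+(\sigma+1)x_1'=c\tilde\sigma\bigl[y_1(\tilde\rho-1-y_3)+(\sigma-\tilde\sigma)(y_2-y_1)\bigr].
\]
The coefficients of $y_3$ and $y_2$ give $c_0=0$ and $\tilde\sigma=\sigma$. Then $x_2=cy_2$ and $x_3=y_3+\rho-\tilde\rho$. The third Lorenz equation gives $c^2=1$, $\tilde\beta=\beta$ and $\tilde\rho=\rho$.
\end{proof}

From now on, let $G=\{I\}$ when $f$ is generic, and $G=\{I,S\}$ when $f$ is the classical Lorenz field. For generic $f$, Lemma \ref{lem:generic} gives $\deg(f\circ\Phi)=p\deg\Phi$ for every nonconstant polynomial map $\Phi$. Consequently,
\begin{equation}\label{eq:degree}
D\Phi\,g=f\circ\Phi\quad\Longrightarrow\quad (p-1)\deg\Phi\le\deg g-1 .
\end{equation}

\begin{proposition}\label{prop:alg}
Let $f$ be generic or the classical Lorenz field. Let $y$ be a dense solution of a polynomial field $g$ on $\C^d$. Let $x$ be a dense solution of $f$ that is algebraic over $\C(y)$.
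\begin{enumerate}
\item[(a)] The coordinates of $x$ are integral over $\C[y]$.
\item[(b)] If $g$ has no invariant hypersurface, then $x\in\C[y]^d$.
\item[(c)] If $g=f$, then $x\in Gy$.
\item[(d)] For any $g$, we have $\psi(x)\in\C[y]$ for every $G$-invariant polynomial $\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard $x$ as an algebraic function on $\C^d$ with $L_gx=f(x)$. Its branches are holomorphic off a hypersurface $\Sigma$. Since $x$ is dense, $dx_1\wedge dx_2\not\equiv0$ on each branch.

Near a general point of a component $H$ of $\Sigma$, choose coordinates $(z,\zeta)\in\C\times\C^{d-1}$ with $H=\{z=0\}$. Each branch is a convergent Puiseux series in $z$, with coefficients holomorphic in $\zeta$. If $H$ is not invariant under $g$, we choose the coordinates so that $L_g=\partial_z$. If $H$ is invariant, then $L_g$ does not lower the order in $z$.

(a) It suffices to show that no branch has a pole along any $H$. The minimal polynomials of the $x_i$ then have polynomial coefficients.

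Suppose first that $H$ is not invariant. A branch with a pole is a pole solution in $z$ for each general $\zeta$. There are only finitely many pole solutions, so the branch does not depend on $\zeta$. This contradicts $dx_1\wedge dx_2\not\equiv0$.

Suppose next that $H$ is invariant. For generic $f$, if $x$ had order $-a<0$, then $f(x)$ would have order $-pa<-a$, which is impossible.

For the Lorenz field, $x_3$ has no pole by \eqref{eq:nopole}. Since $\sigma x_2=x_1'+\sigma x_1$, any pole forces $x_1$ to have one. Then $v=1/x_1$ has positive order, and
\[
x_2=v(x_3'+\beta x_3),\qquad x_3=\rho-v(x_2'+x_2),\qquad v'=\sigma v-\sigma v^2x_2 .
\]
Write $O(v^j)$ for the series whose order is at least that of $v^j$. Then $x_2,x_3\in O(1)$. If $x_2,x_3\in\C[v]+O(v^j)$, the same holds for $v'$, and hence for $x_2'$ and $x_3'$. The displayed equations then give $x_2,x_3\in\C[v]+O(v^{j+1})$. By induction, $dv\wedge dx_2$ vanishes to every order, again a contradiction.

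(b) Every component $H$ is now non-invariant, and every branch is bounded near its general point. By uniqueness for $\partial_zx=f(x)$, the branch is the solution with initial value $x(0,\zeta)$. It is therefore holomorphic in $z$. Thus small loops around the components of $\Sigma$ act trivially on all branches. The conjugates of these loops generate $\pi_1(\C^d\setminus\Sigma)$, so $x$ is rational. By (a) it is polynomial.

(c) By (b), $x=\Phi(y)$ with $\Phi$ polynomial. For the Lorenz field, apply Lemma \ref{lem:family}. For generic $f$, the map $\Phi$ is affine by \eqref{eq:degree}, and invertible because $x$ is dense. It is the identity by Lemma \ref{lem:generic}.

(d) Both $\C(x)$ and $\C(y)$ have transcendence degree $d$, so $y$ is algebraic over $\C(x)$. Each conjugate of $x$ over $\C(y)$ is thus a dense solution algebraic over $\C(x)$. By (c) it lies in $Gx$. Hence $\psi(x)\in\C(y)$, and (a) shows that it is a polynomial.
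\end{proof}

\subsection{Recovering Polynomial Dynamics from a Scalar Signal}

A sensor could hide the dynamics by recording a first integral, or by recording time itself. In both cases its differential is invariant under the flow. The next lemma excludes all invariant one-forms of closed form. For a given chain, let $E_j$ be the fraction field of $A_j$.

\begin{lemma}\label{lem:forms}
Let $f$ be admissible, and fix a chain at a point of $\R^d$. If a one-form $\alpha$ with coefficients in $E_l$ satisfies $L_f\alpha=0$, then $\alpha=0$. In particular, a closed one-form over $E_l$ that annihilates $f$ is zero.
\end{lemma}

\begin{proof}
The last statement follows from the first by Cartan's formula.

Identify $\sum\alpha_i\,dX_i$ with the linear polynomial $\sum\alpha_iv_i$. Then $L_f$ is the derivation of $E_l[v_1,\dots,v_d]$ with $L_fv=Df(X)v$. Say that $E_j$ has property $(*)$ if there are a nonzero homogeneous $\alpha\in E_j[v]$ of positive degree and a closed one-form $\omega$ over $E_j$ such that
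\[
L_f\alpha=\omega(f)\,\alpha .
\]
We show that $(*)$ passes from $E_j$ to $E_{j-1}$, and that it fails for $E_0$.

If $E_j$ is algebraic over $E_{j-1}$, replace $\alpha$ by the product of its conjugates and $\omega$ by the sum of its conjugates.

Otherwise $\theta=\theta_j$ is transcendental over $E_{j-1}$, and $d\theta=\theta\eta$ or $d\theta=\eta$ for a closed form $\eta$ over $E_{j-1}$. Expand in Laurent series in $1/\theta$:
\[
\alpha=\sum_{i\le a}\alpha_i\theta^i,\quad \alpha_a\ne0,\qquad \omega=\sum_i\omega_i\theta^i .
\]
These series can be differentiated termwise, and $L_f$ does not raise the degree in $\theta$. Hence $\omega_i(f)=0$ for $i>0$.

If $d\theta=\theta\eta$, the constant term of $d\omega=0$ shows that $\omega_0$ is closed. The leading term of the equation for $\alpha$ is $L_f\alpha_a=(\omega_0-a\eta)(f)\,\alpha_a$, which gives $(*)$ for $E_{j-1}$.

If $d\theta=\eta$, we obtain instead
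\[
L_f\alpha_a=\omega_0(f)\,\alpha_a,\qquad d\omega_i+(i+1)\,\eta\wedge\omega_{i+1}=0 .
\]
When $\omega_i=0$ for all $i>0$, the form $\omega_0$ is closed and we are done. Otherwise the top coefficient $\omega_b$ has $b>0$, is closed, and annihilates $f$. Then $L_f\omega_b=0$, which again gives $(*)$.

Suppose finally that $E_0=\C(X)$ has property $(*)$. Multiplying $\alpha$ by a rational function $R$ adds $dR/R$ to $\omega$. So we may assume that the coefficients of $\alpha$ are coprime polynomials. Then $\omega(f)$ is a polynomial.

Suppose that $\omega$ has a pole along an irreducible hypersurface $H$. Since $H$ is not invariant, near a general point we may take $H=\{z=0\}$ and $L_f=\partial_z$. Write $\omega=\omega(f)\,dz+\sum b_i\,d\zeta_i$. As $\omega$ is closed, $\partial_zb_i=\partial_{\zeta_i}\omega(f)$ is holomorphic. So no $b_i$ has a pole along $H$, a contradiction. Hence $\omega=dQ$ for a polynomial $Q$, and $L_f(e^{-Q}\alpha)=0$.

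Expand $e^{-Q}\alpha$ at a nonresonant equilibrium $a_0$, with eigenvalues $\lambda_i$. Its part of lowest order in $X-a_0$ is annihilated by the linearized derivation. That derivation is diagonal on monomials in the eigencoordinates of $X-a_0$ and $v$. On monomials of positive degree its eigenvalues are $\sum m_i\lambda_i$, with integers $m_i\ge0$ not all zero. None of these vanishes, a contradiction.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let $d,p\ge2$ and let $f$ be generic. Let $x$ be any nonconstant trajectory, let $h$ be any nonconstant sensor of closed form, and put $u=h(x)$.
\begin{enumerate}
\item[(a)] The state $x$ is a rational function of $u$ and finitely many of its derivatives.
\item[(b)] Every model $(g,y,k)$ with signal $u$ has dimension $n\ge d$. If $n=d$, then $x=\Phi(y)$ for a polynomial map $\Phi$, and $\deg g\ge p$.
\item[(c)] Every model with signal $u$, of dimension at most $d$ and degree at most $p$, is affinely equivalent to $(f,x,h)$.
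\end{enumerate}
\end{theorem}

Thus neither $d$ nor $p$ has to be known in advance. Among the models of least dimension that explain the signal, those of least degree are the true one. No genericity is required of the trajectory, the sensors or the competing vector field.

\begin{theorem}[Lorenz equations]\label{thm:lorenz}
Let $x$ be any nonconstant trajectory of the classical Lorenz system outside the $x_3$-axis. Let $h$ be any nonconstant sensor of closed form, and put $u=h(x)$.
\begin{enumerate}
\item[(a)] The functions $x_1^2,x_1x_2,x_2^2,x_3$, which determine $x$ up to $S$, are rational functions of $u$ and finitely many of its derivatives.
\item[(b)] Every model $(g,y,k)$ with signal $u$ has dimension $n\ge3$. If $n=3$, these four functions are polynomials in $y$. If in addition $g$ has no invariant algebraic surface, then $x$ is a polynomial in $y$.
\item[(c)] If such a $g$ is a Lorenz field with any real parameters, then these parameters are $(10,28,8/3)$, and $(y,k)$ is $(x,h)$ or $(Sx,h\circ S)$.
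\end{enumerate}
\end{theorem}

Before the proof, we record a consequence in which the whole signal is corrupted by an unknown gain and an unknown interference, such as a drift or a sum of sinusoids.

\begin{corollary}\label{cor:drift}
Suppose that the recorded signal is $a(t)h(x(t))+b(t)$, where $a\not\equiv0$ and $b$ are of closed form. Allow the competing sensor to be any function of closed form in $(t,y)$. Then the conclusions about $n$, $g$ and $y$ in parts (b) and (c) of both theorems still hold.
\end{corollary}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:lorenz} and Corollary \ref{cor:drift}]
The proof has five steps. The first three use only that $f$ is admissible and $x$ is dense, which holds by Lemmas \ref{lem:generic} and \ref{lem:lorenz}.

\medskip\noindent\emph{Step 1: no nonzero function of closed form vanishes along $x$.}
Fix a chain at $x(0)$. We show by induction that restriction to the trajectory is injective on $A_j$. For $j=0$ this is density. Assume it for $j-1$, and identify $E_{j-1}$ with its restriction. Under this identification $L_f$ becomes $d/dt$.

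If $\theta=\theta_j$ is algebraic over $E_{j-1}$, then $E_{j-1}[\theta]$ is a field, and restriction is injective on it. If $\theta$ is transcendental, we must show that $\theta(x(t))$ is transcendental too. Suppose that it is algebraic of degree $r$ over $E_{j-1}$. As before, $d\theta=\eta$ or $d\theta=\theta\eta$, with $\eta$ closed.

In the first case, let $b\in E_{j-1}$ be the trace of $\theta(x(t))$. Then $L_fb=r\eta(f)$, so the closed form $r\eta-db$ annihilates $f$. It is zero by Lemma \ref{lem:forms}, and so $r\theta-b$ is constant. In the second case, let $b\ne0$ be the norm. Then the closed form $r\eta-db/b$ annihilates $f$, and $\theta^r/b$ is constant. Both conclusions contradict the transcendence of $\theta$.

\medskip\noindent\emph{Step 2: $x$ is algebraic over $F=\C(u,u',u'',\dots)$.}
Take a chain with $h\in A_l$. By Step 1 we may identify $E=E_l$ with its restriction, so that $x=X$ and $F\subset E$. By Proposition \ref{prop:jaoui}(a), it suffices to show that $X_1,\dots,X_d$ are algebraically dependent over $F$. Suppose that they are independent.

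Let $\Omega$ be the $E$-vector space of K\"ahler differentials of $E$ over $\C$, with universal derivation $\delta$. Let $M$ and $\Omega_j$ be the subspaces spanned by $\delta F$ and $\delta E_j$. In characteristic zero, algebraic independence is equivalent to linear independence of differentials. Our assumption therefore says that $M\cap\Omega_0=0$.

There is an additive operator $L$ on $\Omega$ with
\[
L(a\,\delta b)=(L_fa)\,\delta b+a\,\delta(L_fb);
\]
see \cite{Ax71,Ros76}. It preserves $M$ and each $\Omega_j$. There is also an $E$-linear map $\pi$ from $\Omega$ to the one-forms over $E$, given by $\pi(\delta b)=db$. It satisfies $\pi L=L_f\pi$.

Since $\pi(\delta h)=dh\ne0$, there is a least $j$ with $\pi(M\cap\Omega_j)\neq0$, and $j\ge1$. Then $\Omega_j\ne\Omega_{j-1}$, so $\theta_j$ is not a reciprocal. We have $\Omega_j=\Omega_{j-1}\oplus E\epsilon$, where $\epsilon=\delta\theta_j/\theta_j$ if $\theta_j=e^P$, and $\epsilon=\delta\theta_j$ otherwise. In these two cases $L\epsilon$ equals $\delta(L_fP)$ and $\delta(L_f\theta_j)$ respectively, so $L\epsilon\in\Omega_{j-1}$.

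Choose $\mu\in M\cap\Omega_j$ with $\pi\mu\ne0$. By minimality $\mu\notin\Omega_{j-1}$, so we may scale it to have $\mu-\epsilon\in\Omega_{j-1}$. Then $L\mu\in M\cap\Omega_{j-1}$. Hence $L_f(\pi\mu)=\pi L\mu=0$, which contradicts Lemma \ref{lem:forms}.

\medskip\noindent\emph{Step 3: $x$ is algebraic over $\C(y)$ for every model $(g,y,k)$ with signal $u$.}
Take a chain for $k$ at $y(0)$, and put
\begin{equation}\label{eq:tower}
K_j=\C\bigl(y,\theta_1(y),\dots,\theta_j(y)\bigr).
\end{equation}
These are differential fields, each of transcendence degree at most one over the previous one. The last contains $u$, and hence $F$. Step 2 and Corollary \ref{cor:tower} show that $x$ is algebraic over $K_0=\C(y)$. Consequently $n\ge d$, and $y$ is dense if $n=d$.

In the setting of Corollary \ref{cor:drift}, first adjoin $t$ to $\C(y)$, and then adjoin chains for $k$, $a$ and $b$. The last field again contains $h(x)$, so the same conclusion holds.

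\medskip\noindent\emph{Step 4: recovery of the state.}
Let $\tilde x$ be a conjugate of $x$ over $F$. It is a dense solution of $f$. It is algebraic over the last field of the tower \eqref{eq:tower} built for the model $(f,x,h)$ itself. By Corollary \ref{cor:tower} it is algebraic over $\C(x)$, and Proposition \ref{prop:alg}(c) gives $\tilde x\in Gx$. Thus every $G$-invariant polynomial in $x$ belongs to $F$. This proves part (a) of both theorems.

\medskip\noindent\emph{Step 5: recovery of the equations and the sensor.}
Let $n=d$. By Step 3 and Proposition \ref{prop:alg}(d), every $G$-invariant polynomial in $x$ is a polynomial in $y$. If the former has real coefficients, so does the latter, because $x$ and $y$ are real and $y$ is dense.

For generic $f$, this gives $x=\Phi(y)$ with $\Phi$ real and polynomial. Differentiating and using the density of $y$ gives $D\Phi\,g=f\circ\Phi$. By \eqref{eq:degree}, $\deg g\ge p$, and $\Phi$ is affine if $\deg g=p$. In that case $\Phi$ is invertible, since $x$ is dense. The function $k\circ\Phi^{-1}-h$ is of closed form and vanishes along $x$, so it is zero by Step 1. This proves Theorem \ref{thm:main}.

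For the Lorenz system, part (b) follows from the first paragraph of this step and Proposition \ref{prop:alg}(b). In part (c), $\tilde\sigma\ne0$ because $y_1$ is nonconstant. Lemma \ref{lem:family} then identifies the parameters and the trajectory, and Step 1 identifies the sensor.
\end{proof}

Step 1 also settles uniqueness for symbolic regression when the full state is available. Unlike the rank guarantee in \cite{TW17}, it covers short arcs, periodic orbits and nonpolynomial dictionaries.

\begin{corollary}
Let $f$ and $x$ be as in Theorem \ref{thm:main} or Theorem \ref{thm:lorenz}. Functions of closed form at $x(0)$ that are linearly independent remain so along $x$. Any vector field of closed form at $x(0)$ that has $x$ as a solution equals $f$ near that point.
\end{corollary}

\section{Decoding from Corrupted Samples}

We now return to the program \eqref{eq:decoder}. Let $\Xi\subset\R^\ell$ be open. Suppose that each $\xi\in\Xi$ specifies a model, and that $u_\xi(t)$ is jointly analytic near $\Xi\times[0,T]$. For example, $\xi$ may list the coefficients of $g$, the initial point and the weights of a network. The \emph{effective number of parameters} is
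\[
N=\max_{\xi\in\Xi}\ \dim\operatorname{span}\{\partial u_\xi/\partial\xi_i:\ 1\le i\le\ell\}\le\ell .
\]
We assume that $N\ge1$ and that the true model belongs to the family. We say that \eqref{eq:decoder} \emph{succeeds} if every minimizer has signal $u$. Theorems \ref{thm:main} and \ref{thm:lorenz} then apply to every minimizer. In particular, if $f$ is generic, $x$ is nonconstant, and the models have dimension at most $d$ and degree at most $p$, then every minimizer is affinely equivalent to the true model.

\begin{theorem}\label{thm:samples}
\leavevmode
\begin{enumerate}
\item[(a)] If $m\ge2s+N+1$, then for almost every $(t_1,\dots,t_m)\in[0,T]^m$ the program succeeds for every corruption of at most $s$ samples.
\item[(b)] Fix the set of $s$ corrupted indices. Suppose that the times and the corrupted values are random, with a joint density. If $m\ge s+N+1$, the program succeeds almost surely.
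\item[(c)] Restrict the program to a compact set $\Xi_0\subset\Xi$ containing the true parameter. There is an integer $\nu$ such that it succeeds for any $m>2s+\nu$ distinct times, including equispaced ones.

For such times there are also $C,\gamma>0$ with the following property. If the uncorrupted samples have errors at most $\varepsilon$, then every $\xi\in\Xi_0$ that fits all but $s$ samples to within $\varepsilon$ lies within $C\varepsilon^\gamma$ of a parameter with signal $u$.
\item[(d)] If $m<2s+N$, then for any times there is a nonempty open set of parameters whose signals are not determined by data with $s$ corruptions.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $w_\xi=u_\xi-u$. Fix a set $J$ of $N+1$ indices, split as $J=J_1\cup J_2$. Given positive integers $l_j$ for $j\in J_1$, let $\mathcal H$ be the set of $(\xi,(t_j)_{j\in J})\in\Xi\times(0,T)^J$ such that
\[
\partial_t^{l_j-1}w_\xi(t_j)=0\ne\partial_t^{l_j}w_\xi(t_j)\qquad(j\in J_1).
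\]
By the implicit function theorem, $\mathcal H$ is a manifold on which $\xi$ and $(t_j)_{j\in J_2}$ are local coordinates. Map it to $\R^J\times\R^{J_2}$ by recording all the times and the values $u_\xi(t_j)$ for $j\in J_2$.

The differential of this map depends on a variation $\dot\xi$ only through the function $\sum_i\dot\xi_i\,\partial u_\xi/\partial\xi_i$. Its rank is therefore at most $N+|J_2|<|J|+|J_2|$. By Sard's theorem its image is null. The zeros of a nonzero analytic function have finite multiplicity, so we can take a countable union over the $l_j$. Thus, outside a null set of times and values, no $u_\xi\ne u$ agrees with $u$ on $J_1$ and takes the given values on $J_2$.

A minimizer fits at least $m-s$ samples, and so agrees with $u$ at $m-2s$ or more times. Taking $J_2=\emptyset$ proves (a). Taking for $J_2$ the corrupted indices in $J$ proves (b).

For (c), let $\Xi_1\subset\Xi$ be a finite union of closed boxes whose interior contains $\Xi_0$. The zero set of $w_\xi(t)$ in $\Xi_1\times[0,T]$ is compact and semianalytic. Its fibers therefore have a uniformly bounded number of connected components \cite{BM88}. So there is $\nu$ such that every $w_\xi\not\equiv0$ with $\xi\in\Xi_1$ has at most $\nu$ zeros. This proves success.

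For each $J$ with $|J|=m-2s$, the analytic function $R_J(\xi)=\sum_{j\in J}w_\xi(t_j)^2$ vanishes in $\Xi_1$ only where $u_\xi=u$. The {\L}ojasiewicz inequality \cite{BM88} bounds the distance from $\xi\in\Xi_0$ to this zero set by a constant times a positive power of $R_J(\xi)$. A parameter as in the statement has $R_J(\xi)\le4m\varepsilon^2$ for some $J$, which gives the stability bound.

For (d), let $J$ consist of $\min(m,N-1)$ indices. On some nonempty open set, the span defining $N$ has dimension $N$, and the map $\xi\mapsto(u_\xi(t_j))_{j\in J}$ has constant rank. Since $|J|<N$, the fiber through such a $\xi$ has a tangent direction in which the signal varies. It therefore contains a $\tilde\xi$ with $u_{\tilde\xi}\neq u_\xi$. At most $2s$ indices lie outside $J$. Split them into two sets of size at most $s$, and let the data follow $u_\xi$ on one and $u_{\tilde\xi}$ on the other. These data arise from either signal with at most $s$ corruptions.
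\end{proof}

\section{Examples}\label{sec:ex}

We first count samples. Take all quadratic fields on $\R^3$, all initial points whose trajectories exist on $[0,T]$, and a network architecture with $\ell_0$ weights and biases. Then $\ell=33+\ell_0$. Affine changes of coordinates are absorbed by the first layer and preserve the signal. Their orbits have dimension $12$ at every parameter with a dense trajectory, and such parameters are dense. The maximum defining $N$ is attained on an open set, so $N\le21+\ell_0$.

For an unknown affine sensor, $\ell_0=4$. Thus $2s+26$ scalar samples determine a generic quadratic system in three variables, up to affine equivalence. Within the Lorenz family we have $N\le6+\ell_0$, so $2s+7+\ell_0$ samples identify the classical parameters. For random outliers, $2s$ is replaced by $s$ in both counts, and the corrupted fraction may be arbitrarily close to one.

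Next, some restriction on the sensor is necessary. Let $y$ be a trajectory of any system, with $\dot y_1(0)\ne0$. Then $t=\tau(y_1(t))$ near $0$ for an analytic function $\tau$. The analytic sensor $k(Y)=u(\tau(Y_1))$ reproduces any given analytic signal $u$ on a short window.

The hypotheses $d,p\ge2$ are also necessary. If $d=1$, the sensor $\int dX/f(X)$ is of closed form and records time, whatever $f$ is. If $p=1$, the trajectory is a function of $t$ of closed form, and the one-dimensional system $\dot y=1$ reproduces the signal.

Finally, the symmetry cannot be removed from Theorem \ref{thm:lorenz}(b). On an interval where $x_1\ne0$, the functions $y=(x_1^2,\,x_2/x_1,\,x_3)$ solve the quadratic system
\[
\dot y_1=2\sigma y_1(y_2-1),\qquad \dot y_2=\rho-y_2-y_3-\sigma y_2(y_2-1),\qquad \dot y_3=y_1y_2-\beta y_3 .
\]
This system reproduces the signal $x_3$ and has the invariant plane $y_1=0$. The coordinate $x_1$ is not a polynomial in $y$. However, $x_1^2=y_1$, $x_1x_2=y_1y_2$ and $x_2^2=y_1y_2^2$, as the theorem predicts.

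\section{Conclusion and Discussion}

We have shown that one scalar signal, recorded by an unknown sensor of closed form, determines a generic polynomial system up to an affine change of coordinates. It also determines the Lorenz equations in the sense of Theorem \ref{thm:lorenz}. The number of corrupted samples needed is known to within one.

Several questions remain. The program \eqref{eq:decoder} is nonconvex, and we do not give an efficient algorithm for it. The stability constants in Theorem \ref{thm:samples}(c) are not explicit and depend on the model family. Such a dependence is unavoidable, because large networks approximate arbitrary analytic sensors. For other sparse systems, Steps 1--3 of the proof apply to dense trajectories once admissibility is verified, and they determine the state up to an algebraic change of coordinates. The affine or polynomial conclusion needs a separate study of singularities. Finally, it would be interesting to know whether a trajectory that fills a chaotic attractor determines the equations when the sensor is only assumed to be analytic.

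\end{document}
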